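\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title{Theta cycles of mod $p$ Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
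Let $F$ be a totally real field and let $p$ be any prime, possibly ramified in $F$. We classify the theta cycles of mod $p$ Hilbert modular forms for $F$, extending the classification of Tate and Jochnowitz for elliptic modular forms. In the basis given by the weights of the partial Hasse invariants, each coordinate of the filtration along a cycle is the maximum of two explicit sawtooth functions. Conversely, every such pattern occurs after a translation. We deduce the sharp bound for the number of low points of a cycle. For eigenforms whose Galois representation is irreducible and generic above $p$ and satisfies the Taylor--Wiles hypothesis, we compute the whole cycle from the action of inertia.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a mod $p$ Hilbert modular form of level prime to $p$ for a totally real field $F\neq\Q$. Dividing $f$ by as many partial Hasse invariants as possible leaves a form whose weight $\nu(f)$ is called the filtration of $f$. The partial $\Theta$ operators allow one to twist the Fourier coefficients of $f$ by any character $\chi$ of $\prod_{\gp\mid p}(\mathcal O_F/\gp)^\times$ without changing the level. We write $f_\chi$ for the twist, and we call the function $\chi\mapsto\nu(f_\chi)$ the \emph{theta cycle} of $f$. In this paper we determine the possible shapes of this function.

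For $F=\Q$ the answer is due to Tate and Jochnowitz \cite{Joc}. The operator $\Theta$ raises the filtration by $p+1$, except when the filtration is divisible by $p$. The exception occurs once or twice in a period, and the cycle is determined by the resulting one or two \emph{low points}. Edixhoven worked out the cycles of eigenforms of small weight and used them in his proof of the weight part of Serre's conjecture \cite{Edi}. Theta cycles have since been studied in other settings, for example on unitary Shimura varieties \cite{dSG} and modulo $p^2$ \cite{ARR}.

We recall what is known for Hilbert modular forms. Andreatta and Goren \cite{AG} introduced the filtration and the partial $\Theta$ operators. The construction was refined by Diamond and Sasaki \cite{DS1} when $p$ is unramified, and by Diamond \cite{Dia} in general, using the partial Hasse invariants of Reduzzi and Xiao \cite{RX}. These works decide when a partial $\Theta$ operator produces a factor of the one partial Hasse invariant attached to it. Diamond and Kassaei \cite{DK} showed that filtrations lie in an explicit cone. A form and certain of its twists are compared in \cite[\S11]{DS1}, \cite[\S7]{DS2} and \cite{Wie} in order to produce forms of partial weight one.

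At a prime with $F_\gp=\Q_p$ these results allow one to repeat the classical argument. At any other prime a partial $\Theta$ operator also produces factors of the \emph{other} partial Hasse invariants, and the known criterion does not say when. To our knowledge the cycles have not been classified at such primes, even for real quadratic fields.

To state our result, let $\Sigma$ be the set of $p$-adic embeddings of $F$. Each $\beta\in\Sigma$ induces an embedding $\tau$ of a residue field $\F_\gp$, of cardinality $q$ say. Let $w_\beta(k)$ be $q-1$ times the $\beta$-coordinate of a weight $k$ in the basis of weights of partial Hasse invariants. Put $p_\beta=p$ if $\beta$ is the last embedding above $\tau$ in a fixed ordering, and $p_\beta=1$ otherwise. Thus $p_\beta=p$ whenever $\gp$ is unramified. For an integer $r\geq0$ put
\begin{equation}\label{gamma}
\gamma_\beta(r)=2r+(q-1)\bar r,
\end{equation}
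where $\bar r$ is the least non-negative residue of $r$ modulo $p_\beta$. Finally, let $\langle n\rangle$ be the least non-negative residue of $n$ modulo $q-1$.

\begin{theorem}[Theorem \ref{classification}]\label{intro1}
Let $p$ be any prime, and let $f$ be a mod $p$ Hilbert modular form of weight $(k,l)$ whose twists are non-zero. For each $\beta\in\Sigma$ there are pairs of integers $(n_1,a_1)$, $(n_2,a_2)$, with $p_\beta\mid a_i$ and $a_i\equiv w_\beta(k)+2n_i \bmod q-1$, such that
\[
w_\beta(\nu(f_\chi))=\max_{i=1,2}\bigl(a_i-\gamma_\beta(\langle n_i-n\rangle)\bigr)
\qquad\text{whenever }\chi|_{\F_\gp^\times}=\tau^n .
\]
Conversely, at any given level, every function of $\chi$ described by such pairs becomes a theta cycle after adding a suitable constant weight.
\end{theorem}

So a cycle, which has $\prod_\gp(\#\F_\gp-1)$ terms, is determined by $2[F:\Q]$ pairs of integers. The form $f$ need not be an eigenform. We do not determine the smallest translate that occurs at a given level.

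As in the classical case, we call $\chi$ a low point if every partial $\Theta$ operator arrives at $f_\chi$ with a factor of its own Hasse invariant. Writing $f_\gp$ for the residue degree, the classical bound of two low points generalises as follows.

\begin{theorem}[Theorem \ref{lowpoints}]
A theta cycle has at most $\prod_{\gp\mid p}(2^{f_\gp+1}-2)$ low points. If $p$ is odd, this bound is attained at every level.
\end{theorem}

For an eigenform one expects the pairs in Theorem \ref{intro1} to be invariants of the local Galois representations. We prove this in Theorem \ref{eigen} when these representations are irreducible and generic, under the Taylor--Wiles hypothesis. The pairs are then given by the exponents of tame inertia with respect to the fundamental characters of level $2f_\gp$. This is the analogue of Edixhoven's description of the cycles of non-ordinary eigenforms, and again $p$ may ramify in $F$. We do not identify the pairs for reducible or non-generic local representations.

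We now describe the proofs. In the coordinates $w_\beta$ the cycle splits into $[F:\Q]$ functions of one variable. Each is determined by the points under its graph whose height is divisible by $p_\beta$ and satisfies the congruence above. These points lie on two lines and form a half-line in each, which accounts for the two pairs. For the converse we use ampleness to find forms with a prescribed jet at a point of the non-ordinary locus. For eigenforms, the Serre weights give upper bounds for the pairs. Matching lower bounds come from the positivity of filtrations, applied repeatedly around the Frobenius orbit.

\subsection*{Outline of the paper}
Section \ref{background} recalls the weight shifting operators and introduces the coordinates $w_\beta$. In Section \ref{cycles} we prove the classification and count low points. Section \ref{eigenforms} treats eigenforms.

\subsection*{Notation}
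For $\gp\mid p$ let $e_\gp$ be the ramification index, let $\F_\gp$ be the residue field, and put $q_\gp=p^{f_\gp}=\#\F_\gp$. We write $e$ and $q$ when $\gp$ is clear. Let $T_\gp$ be the set of embeddings $\F_\gp\to\Fpb$ and let $T=\coprod_\gp T_\gp$.

We label the elements of $\Sigma$ inducing $\tau\in T_\gp$ as $(\tau,1),\dots,(\tau,e)$, and we call $b(\tau)=(\tau,e)$ \emph{terminal}. So $p_\beta=p$ exactly when $\beta$ is terminal. Define a permutation $\sigma$ of $\Sigma$ by $\sigma(\tau,i)=(\tau,i+1)$ for $i<e$ and $\sigma(\tau,e)=(\tau^p,1)$. Let $\eps_\beta$ be the standard basis of $\Z^\Sigma$, put $\mathbf 1=\sum_\beta\eps_\beta$, and put
\[
h_{\sigma\beta}=p_\beta\eps_\beta-\eps_{\sigma\beta},\qquad \Lambda=\sum_{\beta\in\Sigma}\Z h_\beta .
\]

Let $X$ be the group of characters $\prod_\gp\F_\gp^\times\to\Fpb^\times$. We regard each $\tau\in T$ as an element of $X$. The map $\eps_{(\tau,i)}\mapsto\tau$ identifies $\Z^\Sigma/\Lambda$ with $X$. For $\tau\in T_\gp$ and $\chi\in X$ define $n_\tau(\chi)\in\Z/(q-1)$ by $\chi|_{\F_\gp^\times}=\tau^{n_\tau(\chi)}$. Then $n_\tau(\chi)=p\,n_{\tau^p}(\chi)$.

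\section{Hilbert modular forms, weight shifting and filtrations}\label{background}

In this section we collect the results that we need on mod $p$ Hilbert modular forms. We follow \cite{Dia}, where there is no restriction on $p$.

\subsection{Mod $p$ Hilbert modular forms}
Fix a level which is prime to $p$ and sufficiently small in the sense of \cite[\S\S2--3]{Dia}. Let $Y$ be the fibre over $\Fpb$ of the Pappas--Rapoport model of the Hilbert modular variety. It is smooth and quasi-projective, and it carries automorphic line bundles $\cA_{k,l}$ for $k,l\in\Z^\Sigma$. The space of forms of weight $(k,l)$ is $M_{k,l}=H^0(Y,\cA_{k,l})$.

Some $\cA_{\kappa,0}$ is ample. Indeed, $Y$ is a finite quotient of a moduli scheme which is closed in a product of flag bundles over the Deligne--Pappas moduli scheme. The Hodge bundle is ample on the latter, and a product of powers of the graded pieces of the flags is relatively ample. Passing to a multiple, we fix $\kappa\in p\Lambda$ such that $\cA_{\kappa,0}$ is ample.

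\subsection{The weight shifting operators}

For each $\beta\in\Sigma$ there is a partial Hasse invariant $H_\beta\in M_{h_\beta,0}$ and a nowhere vanishing form $G_\beta\in M_{0,h_\beta}$. Their Fourier expansions are non-zero constants. The zero loci $Z_\beta$ of the $H_\beta$ are smooth divisors which cross normally and meet every component of $Y$ (see \cite[\S3]{RX} and \cite[\S\S4, 8]{Dia}).

For $0\neq f\in M_{k,l}$, let $\ord_\beta(f)$ be the exponent of the largest power of $H_\beta$ dividing $f$. The filtration of $f$ is
\[
\nu(f)=k-\sum_\beta\ord_\beta(f)\,h_\beta .
\]
We write $f\sim g$ if $g$ is obtained from $f$ by multiplying by a monomial in the $H_\beta^{\pm1}$ and $G_\beta^{\pm1}$ and by a nowhere vanishing locally constant function. Equivalent non-zero forms have the same filtration.

\begin{theorem}[{\cite[\S\S3, 5, 8]{Dia}}]\label{theta}
For $\tau\in T$ and $b=b(\tau)$ there are linear maps
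\[
\Theta_\tau:M_{k,l}\to M_{k+h_b+2\eps_b,\;l-\eps_b}.
\]
They commute with one another and with multiplication by the $H_\beta$ and $G_\beta$, and they have the following properties.
\begin{enumerate}
\item We have $H_b\mid\Theta_\tau f$ if and only if $H_b\mid f$ or $p\mid k_b$.
\item At each cusp, $\Theta_\tau$ multiplies the Fourier coefficient of index $m$ by $\tau(m)$, up to a non-zero constant independent of $m$.
\item In local trivialisations, $\Theta_\tau$ has the form $g\mapsto H_b\,\xi_\tau(g)+cg$. Here $c$ is a regular function depending on $\tau$ and the weight, and the vector fields $\xi_\tau$, for $\tau\in T$, are linearly independent at every point.
\end{enumerate}
\end{theorem}

In (2) the indices lie in an invertible $\mathcal O_F$-module, which we trivialise at $p$. In (3) the field $\xi_\tau$ is the projection of $\Omega^1_Y$ onto the top graded piece of the Kodaira--Spencer filtration on its $\tau$-summand. For $p$ unramified, (1) is \cite[Theorem 8.2.2]{DS1} and goes back to \cite{AG}.

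We also need the known relation
\begin{equation}\label{pthpower}
\Theta_\tau^pf\sim\Theta_{\tau^p}f .
\end{equation}
To see it, note that the forms
\[
H_{b(\tau^p)}\,\Theta_\tau^pf\qquad\text{and}\qquad
H_{b(\tau)}^p\prod_{i=1}^e\bigl(H_{(\tau^p,i)}^2G_{(\tau^p,i)}^{-1}\bigr)\,\Theta_{\tau^p}f
\]
have the same weight. By (2), their Fourier expansions at each cusp differ by a non-zero constant.

\subsection{Coordinates on the space of weights}
For $\beta$ above $\gp$ and $k\in\Z^\Sigma$ put
\[
w_\beta(k)=\sum_{t=0}^{e_\gp f_\gp-1}p_\beta\,p_{\sigma\beta}\cdots p_{\sigma^{t-1}\beta}\;k_{\sigma^t\beta}.
\]
Directly from the definition, we have
\begin{gather}
w_\beta(h_\beta)=q-1,\qquad w_\beta(h_{\beta'})=0\quad(\beta'\neq\beta),\label{dual}\\
p_\beta\,w_{\sigma\beta}(k)=w_\beta(k)+(q-1)k_\beta .\label{recover}
\end{gather}
By \eqref{dual} these are the coordinates of the introduction, and \eqref{recover} recovers $k$ from them. If $\beta$ is terminal, then $w_\beta(k)\equiv k_\beta\bmod p$. For $\beta=(\tau,i)$, the weight shift of $\Theta_{\tau'}$ has coordinate
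\begin{equation}\label{shift}
w_\beta\bigl(h_{b(\tau')}+2\eps_{b(\tau')}\bigr)=
\begin{cases}
0,&\tau'\notin T_\gp,\\
q+1,&b(\tau')=\beta,\\
2p^j,&b(\tau')\neq\beta\text{ and }\tau'=\tau^{p^j}\text{ with }0\leq j<f_\gp .
\end{cases}
\end{equation}

For $0\neq f\in M_{k,l}$ we abbreviate
\[
w_\beta(f)=w_\beta(\nu(f))=w_\beta(k)-(q-1)\ord_\beta(f),
\]
and we put $w_\beta(0)=-\infty$. These numbers play the role of the pole orders on the Igusa variety used in \cite{AG}.

\section{The classification of theta cycles}\label{cycles}

We first attach to a cycle one function on $\Z/(q-1)$ for each $\beta\in\Sigma$. We then classify these functions and use the result to count low points.

\subsection{Cycles and their peaks}
Each $\chi\in X$ can be written uniquely as $\prod_\tau\tau^{a_\tau}$, where $0\leq a_\tau\leq p-1$ and for each $\gp$ the $a_\tau$ with $\tau\in T_\gp$ are not all zero. For $f\in M_{k,l}$ we put
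\[
f_\chi=\prod_{\tau\in T}\Theta_\tau^{a_\tau}f .
\]
In particular $f_\triv=\prod_\tau\Theta_\tau^{p-1}f$ retains the Fourier coefficients of $f$ of index prime to $p$. By \eqref{pthpower} we have $\Theta_\tau f_\chi\sim f_{\chi\tau}$, and hence $(f_\chi)_{\chi'}\sim f_{\chi\chi'}$. So the $f_\chi$ are either all zero or all non-zero. Whenever we speak of the theta cycle of $f$, we assume that they are non-zero.

\begin{lemma}\label{steps}
Let $\beta=(\tau,i)$. There is a function $W_\beta=W_\beta^f:\Z/(q-1)\to\Z$ such that $w_\beta(f_\chi)=W_\beta(n_\tau(\chi))$ for all $\chi\in X$. It has the following properties.
\begin{enumerate}
\item $W_\beta(n)\equiv w_\beta(k)+2n\bmod q-1$.
\item $W_\beta(n+p_\beta)\leq W_\beta(n)+2p_\beta$.
\item If $\beta$ is terminal, then $W_\beta(n+1)\leq W_\beta(n)+q+1$, with equality if and only if $p\nmid W_\beta(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
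Apply $\Theta_{\tau'}$ to a form equivalent to $f_\chi$ which is divisible by no partial Hasse invariant. This shows that $w_\beta(f_{\chi\tau'})-w_\beta(f_\chi)$ is at most the number \eqref{shift}. If $\tau'\notin T_\gp$, this number is zero. Since $\tau'$ has finite order, we then have $w_\beta(f_{\chi\tau'})=w_\beta(f_\chi)$ for all $\chi$. Hence $W_\beta$ exists.

Part (1) follows from \eqref{shift}, and part (3) from \eqref{shift} and Theorem \ref{theta}(1). For (2), take $\tau'=\tau^{p_\beta}$. The number \eqref{shift} is then $2p_\beta$, unless $\beta$ is terminal and $f_\gp=1$, in which case it is $p+1\leq2p$.
\end{proof}

By \eqref{recover}, the functions $W_\beta$ determine the cycle. Combining (2) and (3) gives
\begin{equation}\label{lipschitz}
W_\beta(n+r)\leq W_\beta(n)+\gamma_\beta(r)\qquad(r\geq0).
\end{equation}
The function $\gamma_\beta$ of \eqref{gamma} is subadditive and satisfies $\gamma_\beta(r+q-1)>\gamma_\beta(r)$. Therefore $\gamma_\beta(\langle r\rangle)\leq\gamma_\beta(r)$ for $r\geq0$, and $n\mapsto\gamma_\beta(\langle n\rangle)$ is subadditive on $\Z/(q-1)$.

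\begin{definition}
A pair $x=(n_x,a_x)\in\Z/(q-1)\times\Z$ is \emph{admissible} for $k$ at $\beta$ if $p_\beta\mid a_x$ and $a_x\equiv w_\beta(k)+2n_x\bmod q-1$. Its \emph{sawtooth function} is
\[
S_x(n)=a_x-\gamma_\beta(\langle n_x-n\rangle).
\]
We write $x\preceq y$ if $S_x\leq S_y$. An admissible pair $x$ \emph{lies under} $W_\beta$ if $a_x\leq W_\beta(n_x)$. A \emph{peak} of $f$ at $\beta$ is a maximal admissible pair lying under $W_\beta$.
\end{definition}

The function $S_x$ takes its maximum only at $n_x$, so $\preceq$ is a partial order. By subadditivity, $x\preceq y$ if and only if $a_x\leq S_y(n_x)$. By \eqref{lipschitz}, $x$ lies under $W_\beta$ if and only if $S_x\leq W_\beta$.

\subsection{Statement and proof of the classification}

\begin{theorem}\label{classification}
Let $(k,l)\in\Z^\Sigma\times\Z^\Sigma$.
\begin{enumerate}
\item Let $f\in M_{k,l}$ with $f_\triv\neq0$. At each $\beta\in\Sigma$ the form $f$ has one or two peaks, and $W_\beta$ is the maximum of their sawtooth functions.
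\item For each $\beta\in\Sigma$, let $\Pi_\beta$ consist of one pair, or two incomparable pairs, admissible for $k$ at $\beta$. For every sufficiently large $N$ there is a form $f$, of weight congruent to $(k,l)$ modulo $\Lambda\times\Lambda$, whose set of peaks at each $\beta$ is $\Pi_\beta+(0,Nw_\beta(\kappa))$.
\end{enumerate}
\end{theorem}

The translation in (2) adds the constant weight $N\kappa$ to the cycle. It preserves admissibility because $\kappa\in p\Lambda$.

\begin{proof}
(1) We drop $\beta$ from $W_\beta$ and $\gamma_\beta$, and we put $u=(p_\beta,2p_\beta)$. Translation by $u$ has exactly two orbits on the admissible pairs. Indeed, $p_\beta$ is invertible modulo $q-1$, so every orbit contains a pair $(0,a)$. The admissible values of $a$ form one class modulo $p_\beta(q-1)$, and two of them give the same orbit exactly when they agree modulo $2p_\beta(q-1)$.

Since $W$ is bounded, each orbit has a highest element lying under $W$. Call these elements $x_1$ and $x_2$. By Lemma \ref{steps}(2), the admissible pairs under $W$ are exactly the pairs $x_i-bu$ with $b\geq0$. We claim that
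\begin{equation}\label{twoorbits}
W=\max(S_{x_1},S_{x_2}).
\end{equation}
We already know that $S_{x_i}\leq W$. Given $n$, choose $t$ with $0\leq t<p_\beta$ and $p_\beta\mid W(n)+t$. Then
\[
W(n+t)=W(n)+t(q+1).
\]
This is trivial if $t=0$, and otherwise it follows from $t$ applications of Lemma \ref{steps}(3). The pair $(n+t,W(n+t))$ is therefore admissible, and it lies under $W$. So it equals $x_i-bu$ for some $i$ and some $b\geq0$. Put $r=t+p_\beta b$. Then $r\equiv n_{x_i}-n \bmod q-1$, and
\[
W(n)=a_{x_i}-2p_\beta b-t(q+1)=a_{x_i}-\gamma(r)\leq a_{x_i}-\gamma(\langle r\rangle)=S_{x_i}(n).
\]
This proves \eqref{twoorbits}. It follows that every admissible pair under $W$ is $\preceq x_1$ or $\preceq x_2$. Thus the peaks are the maximal elements of $\{x_1,x_2\}$, and (1) follows.

(2) Put $W_\beta^0=\max_{x\in\Pi_\beta}S_x$. It suffices to find $f$ with $W^f_\beta=W_\beta^0+Nw_\beta(\kappa)$ for all $\beta$. We first realise one sawtooth function at a time.

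Fix $\beta=(\tau,i)$ and $x=(n,a)\in\Pi_\beta$, and lift $n$ to an integer. By \eqref{dual} and admissibility, there is $k'\equiv k+2n\eps_{b(\tau)}\bmod\Lambda$ such that
\[
w_\beta(k')=a-\gamma_\beta(q-1)=a-(p_\beta+1)(q-1),
\]
and such that the $w_{\beta'}(k')$ for $\beta'\neq\beta$ are as negative as we like. By \eqref{shift} we can take them so negative, independently of $N$, that every form $g$ with first weight $k'+N\kappa$ satisfies
\begin{equation}\label{small}
w_{\beta'}(g_\chi)\leq\min W_{\beta'}^0+Nw_{\beta'}(\kappa)\qquad(\chi\in X,\ \beta'\neq\beta).
\end{equation}

If $\beta$ is terminal, then $k'_\beta\equiv w_\beta(k')\equiv1\bmod p$. So for large $N$, Lemma \ref{jets} below gives a form $g$ of weight $(k'+N\kappa,\,l-n\eps_{b(\tau)})$ such that $H_\beta\nmid g_\triv$. Suppose that $n_\tau(\chi)=r$ with $1\leq r\leq q-1$. By \eqref{shift}, the value of $w_\beta$ on the weight of $g_\chi$ is
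\[
w_\beta(k'+N\kappa)+\gamma_\beta(r)=a-\gamma_\beta(q-1-r)+Nw_\beta(\kappa).
\]
Hence $W_\beta^g\leq S_{(0,a)}+Nw_\beta(\kappa)$. Equality holds at $0$ because $H_\beta\nmid g_\triv$, and so it holds everywhere by \eqref{lipschitz}. The twist $g^{\beta,x}=g_{\tau^{-n}}$ has weight congruent to $(k,l)$ and still satisfies \eqref{small}. Its function at $\beta$ is $S_x+Nw_\beta(\kappa)$.

Now multiply the forms $g^{\beta,x}$ by monomials in the $H_{\beta'}$ and $G_{\beta'}^{\pm1}$ so that they all have the same weight, and let $V$ be their span. For $\beta=(\tau,i)$ and $\chi\in X$, every $f\in V$ satisfies
\[
w_\beta(f_\chi)\leq W_\beta^0(n_\tau(\chi))+Nw_\beta(\kappa).
\]
The forms for which the inequality is strict make up a subspace of $V$. It is a proper subspace, since it omits one of the $g^{\beta,x}$. As $\Fpb$ is infinite, some $f\in V$ lies in none of these finitely many subspaces.
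\end{proof}

\begin{lemma}\label{jets}
Let $\beta\in\Sigma$ and let $(k,l)$ be a weight, with $k_\beta\equiv1\bmod p$ if $\beta$ is terminal. For every sufficiently large $N$ there is $g\in M_{k+N\kappa,l}$ such that $H_\beta\nmid g_\triv$.
\end{lemma}

\begin{proof}
Put $T'=\{\tau\in T: b(\tau)\neq\beta\}$ and $D=\prod_{\tau\in T'}\Theta_\tau^{p-1}$, and let $m=(p-1)\#T'$. Choose a closed point $y\in Z_\beta$ lying on no other $Z_{\beta'}$, and let $\gm$ be its ideal sheaf. Trivialise the bundles near $y$. By Theorem \ref{theta}(3) there are local functions $t_\tau$, for $\tau\in T'$, which vanish at $y$ and satisfy $\xi_\tau(t_{\tau'})(y)=\delta_{\tau\tau'}$.

For large $N$ the sheaf $\gm^m\cA_{k+N\kappa,l}$ is generated by global sections. So there is a form $g$ whose local expression is congruent to $\prod_{\tau\in T'}t_\tau^{p-1}$ modulo $\gm^{m+1}$. As $D$ has order $m$, only its leading term contributes to the value of $Dg$ at $y$, and
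\[
(Dg)(y)=\prod_{\tau\in T'}(p-1)!\,H_{b(\tau)}(y)^{p-1}\neq0 .
\]
Thus $H_\beta\nmid Dg$. If $\beta$ is not terminal, then $Dg=g_\triv$ and we are done.

Suppose that $\beta=b(\tau)$. By \eqref{shift}, the $\beta$-entry of the weight of $Dg$ is still $1$ modulo $p$, and each application of $\Theta_\tau$ raises it by $1$ modulo $p$. Applying Theorem \ref{theta}(1) $p-1$ times shows that $H_\beta$ does not divide $\Theta_\tau^{p-1}Dg=g_\triv$.
\end{proof}

\begin{remark}
If $F_\gp=\Q_p$, then $S_x(n)=a_x-(p+1)\langle n_x-n\rangle$ and we recover the classical shapes. In general, a peak $x$ satisfies $W_\beta(n_x)=a_x$ and $W_\beta(n_x+p_\beta)<a_x+2p_\beta$. So if $F_\gp\neq\Q_p$, \emph{every} cycle contains a step at which some $\Theta_\tau$ produces a factor $H_\beta$ with $\beta\neq b(\tau)$.
\end{remark}

\subsection{Low points}

\begin{definition}
A character $\chi\in X$ is a \emph{low point} of the cycle of $f$ if, for every $\tau\in T$, the $b(\tau)$-entry of $\nu(f_{\chi\tau^{-1}})$ is divisible by $p$.
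\end{definition}

By Theorem \ref{theta}(1), this agrees with the description in the introduction.

\begin{theorem}\label{lowpoints}
The largest number of low points of a theta cycle of a given level is $\prod_{\gp\mid p}(2^{f_\gp+1}-2)$ if $p$ is odd, and $\prod_{\gp\mid p}(2^{f_\gp}-1)$ if $p=2$.
\end{theorem}

\begin{proof}
The condition at $\tau$ is that $p$ divides $W_{b(\tau)}(p\,n_{\tau^p}(\chi)-1)$. By Lemma \ref{high} below, this means that $n_{\tau^p}(\chi)$ lies in one of the intervals
\[
I_x=\{p^{-1}(n_x+1)-b: 0\leq b<q/p\}\subset\Z/(q-1),
\]
where $x$ is a peak at $b(\tau)$. In particular, the set of low points is a product over the primes $\gp$. Fix $\gp$ and put $s=f_\gp$. The factor at $\gp$ has the form
\[
\{n\in\Z/(q-1): p^tn\in U_t\text{ for }0\leq t<s\},
\]
where each $U_t$ is a union of at most two intervals of $q/p$ consecutive residues.

Embed $\Z/(q-1)$ in $\R/\Z$ by $n\mapsto n/(q-1)$. We allow arcs to be open, closed or half-open, or to be points. Each $U_t$ is contained in a set $U_t'$ which is a disjoint union of at most two arcs of length less than $1/p$. Define
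\[
C_1=U'_{s-1},\qquad C_{t+1}=\{z\in U'_{s-1-t}: pz\in C_t\}\quad(1\leq t<s).
\]
We claim that $C_t$ is a disjoint union of at most $c_t=2^{t+1}-2$ arcs of length less than $p^{-t}$. This holds for $t=1$.

Let $I$ be one of the arcs of $U'_{s-1-t}$. Multiplication by $p$ maps $I$ bijectively onto an arc $pI$ of length less than one. An arc of $C_t$ meets $pI$ in at most two arcs, and it meets it in two only if it contains the complement of $pI$. This happens for at most one arc of $C_t$. So $C_{t+1}$ consists of at most $2(c_t+1)=c_{t+1}$ arcs of length less than $p^{-t-1}$, which proves the claim. An arc of $C_s$ has length less than $1/q$, so it contains at most one point of $\Z/(q-1)$. This gives the upper bound $2^{s+1}-2$. For $p=2$ we use instead the trivial bound $q-1$.

By Theorem \ref{classification}(2), it remains to find admissible pairs which attain the bounds. The pairs at non-terminal $\beta$ can be arbitrary. Let $p$ be odd. At each terminal $\beta$ above $\gp$, take admissible pairs $(n,a)$ and $(n+\frac{q-1}2,a)$ with $n+1=p(q/p-1)/2$. They are incomparable, since they are distinct and have the same height. The corresponding intervals are
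\[
I=\Bigl[-\frac{q/p-1}2,\frac{q/p-1}2\Bigr]\qquad\text{and}\qquad I'=I+\frac{q-1}2 .
\]
Let $L$ be the set of integers in $[0,q-1]$ whose $s$ digits in base $p$ all lie in $\{0,\frac{p-1}2\}$. Looking at the leading digit shows that $L\cup-L\subset I\cup I'$. Modulo $q-1$, the set $L\cup-L$ is stable under multiplication by $p$ and has $2^{s+1}-2$ elements, as required.

If $p=2$ and $s>1$, take admissible pairs $(0,a)$ and $(1,a+2)$. They are incomparable because $\gamma_\beta(1)>2$, and their intervals cover $\Z/(q-1)$. If $q=2$, any admissible pair will do.
\end{proof}

\begin{lemma}\label{high}
Let $\beta$ be terminal. Then $p\mid W_\beta(n)$ if and only if $n=n_x-pb$ for a peak $x$ at $\beta$ and an integer $b$ with $0\leq b<q/p$.
\end{lemma}

\begin{proof}
For some peak $x$ we have $W_\beta(n)=a_x-\gamma_\beta(r)$, where $r=\langle n_x-n\rangle$. This is congruent to $-r$ modulo $p$, which gives one implication.

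Conversely, let $n=n_x-pb$ be as in the statement, and suppose that $p\nmid W_\beta(n)$. By Lemma \ref{steps}, the difference $W_\beta(n)-(a_x-2pb)$ is a non-negative multiple of $q-1$. It is non-zero by assumption. Lemma \ref{steps}(3) now gives $W_\beta(n+1)\geq a_x-2pb+2q$. So the admissible pair $x+(q/p-b)(p,2p)$ lies under $W_\beta$. It is strictly greater than $x$, which contradicts the maximality of $x$.
\end{proof}

\section{Theta cycles of eigenforms}\label{eigenforms}

In this section $p$ is odd and $\rho:G_F\to\GL_2(\Fpb)$ is continuous, irreducible and modular. We assume the Taylor--Wiles hypothesis: $\rho|_{G_{F(\zeta_p)}}$ is irreducible, and if $p=5$ its projective image is not isomorphic to $A_5$. We also assume that $\rho|_{G_{F_\gp}}$ is irreducible for every $\gp\mid p$.

We normalise the Galois representations of eigenforms as in \cite{DS1}. Thus the cyclotomic character has Hodge--Tate weight $-1$, and the weight $(k,l)$ corresponds to the Hodge--Tate weights $\{l_\beta,k_\beta+l_\beta-1\}$. The representations in \cite{DS2} differ from these by a cyclotomic twist. For an eigenform giving rise to $\rho$, the class of $k+2l$ modulo $\Lambda$ is determined by the central character, and hence by $\det\rho$.

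Recall that a \emph{strongly stabilised} eigenform of level $U_1(\gn)$ is a normalised eigenform whose Fourier coefficients vanish at all indices not prime to $p\gn$. Up to scalars, this property is preserved by the $\Theta_\tau$ and by multiplication by the $H_\beta$ and $G_\beta^{\pm1}$, and these operations do not change the Galois representation. We use the following known results.

\begin{theorem}\label{inputs}
Let $\rho$ be as above.
\begin{enumerate}
\item Suppose that $(k_\beta,l_\beta)=(2,0)$ for non-terminal $\beta$ and $2\leq k_\beta\leq p+1$ for terminal $\beta$. If each $\rho|_{G_{F_\gp}}$ has a crystalline lift with the Hodge--Tate weights corresponding to $(k,l)$, then $\rho$ arises from an eigenform of weight $(k,l)$.
\item Suppose that $\rho$ arises from an eigenform of weight $(k,l)$ with all $k_\beta\geq2$. For every sufficiently divisible $\gn$ prime to $p$, it arises from exactly one strongly stabilised eigenform of weight $(k,l)$ and level $U_1(\gn^2)$.
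\item If $\rho$ arises from an eigenform $g$, then every entry of $\nu(g)$ is at least $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Theorem A]{GLS} together with \cite[Theorem 6.5.5]{DS2}. For $p$ unramified, (2) follows from Proposition 10.5.2, Lemmas 10.6.2 and 10.6.5 and Corollary 10.7.2 of \cite{DS1}; the last of these is where local irreducibility is used. These results are extended to ramified $p$ in \cite[\S\S5, 7]{DS2}. Part (3) is the refinement of \cite{DK} proved in \cite[\S4]{DS2}.
\end{proof}

Fix $\gp$ and put $s=f_\gp$. Let $\omega_j$, for $j\in\Z/2s$, be the fundamental characters of level $2s$ of the inertia group at $\gp$, ordered so that $\omega_{j+1}=\omega_j^p$. They are indexed by the embeddings of the quadratic extension of $\F_\gp$, and we let $\tau_j\in T_\gp$ be the restriction of the $j$-th embedding. On inertia, $\rho$ is $\psi\oplus\psi^q$ with $\psi\neq\psi^q$. So for each $j$ we can write uniquely
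\[
\psi=\omega_j^{(q+1)m_j-z_j},\qquad m_j\in\Z/(q-1),\quad 1\leq z_j\leq q .
\]

\begin{definition}
We say that $\rho$ is \emph{generic} at $\gp$ if, for every $j$, we have $z_j<q-1$ and all $s$ digits of $z_j$ in base $p$ are at least $e$.
\end{definition}

Assume this, and let $d_j$ be the units digit of $z_j$. Comparing the expressions for $\psi$ gives
\begin{align}
pz_{j+1}&=z_j+(p-d_j)(q+1),& pm_{j+1}&=m_j+p-d_j,\label{next}\\
z_{j+s}&=q+1-z_j,& m_{j+s}&=m_j-z_j+1,\label{conj}
\end{align}
and hence
\begin{equation}\label{both}
pz_{j+s+1}=d_j(q+1)-z_j,\qquad pm_{j+s+1}=m_j-z_j+d_j .
\end{equation}
For $1\leq i\leq e$ put
\[
E_i=w_{(\tau_j,i)}(\mathbf 1)=e\,\frac{q-1}{p-1}+(i-1)(q-1).
\]
Then $pE_1=E_e+q-1$, and in particular $E_e\equiv1\bmod p$.

\begin{theorem}\label{eigen}
Let $\rho$ be as above and generic at every $\gp\mid p$. Let $\gn$ be sufficiently divisible and prime to $p$. Let $f$ be a strongly stabilised eigenform of level $U_1(\gn^2)$ and of some weight $(k,0)$ which gives rise to $\rho$. If $\beta\in\Sigma$ and $\sigma\beta=(\tau_j,i)$, then
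\[
W_\beta=\max(S_{x_j},S_{x_{j+s}}),\qquad\text{where}\quad
x_j=\bigl(p_\beta(m_j-1),\;p_\beta(z_j+E_i-2)\bigr).
\]
\end{theorem}

Such an $f$ exists, as one sees by twisting any strongly stabilised eigenform for $\rho$. The first step of the proof uses the uniqueness of strongly stabilised eigenforms to identify forms of different weights. This device is due to Diamond and Sasaki \cite[Lemma 11.3.1]{DS1}, and it was extended to fields of arbitrary degree by Wiersema \cite[\S3]{Wie}.

\begin{proof}
Put $V_{j,i}=W_{(\tau_j,i)}-E_i$, so that $V_{j+s,i}=V_{j,i}$. These functions are the coordinates of the vectors $\nu(f_\chi)-\mathbf 1$, whose entries are non-negative by Theorem \ref{inputs}(3). So \eqref{recover} gives
\begin{equation}\label{positive}
0\leq V_{j,1}(n)\leq\dots\leq V_{j,e}(n),\qquad V_{j,e}(pn)\leq pV_{j+1,1}(n).
\end{equation}
It also gives $V_{j,i}(n)\equiv V_{j,1}(n)$ and $V_{j,e}(pn)\equiv pV_{j+1,1}(n)$ modulo $q-1$.

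\emph{Upper bounds.} Choose an index $j$ at each $\gp$, and define a weight $(k',l')$ as follows. Above $\gp$, let $k'_\beta=2$ for non-terminal $\beta$. For $0\leq t<s$, let $k'_{b(\tau_{j+t})}$ be $2-e$ plus the coefficient of $p^t$ in the base $p$ expansion of $z_j$. Let the part of $l'$ above $\gp$ be $-\langle m_j\rangle\eps_{b(\tau_j)}$. By genericity, all entries of $k'$ lie in $[2,p]$.

Consider a crystalline character of the Galois group of the unramified quadratic extension of $F_\gp$. Take it to have Hodge--Tate weight $k'_\beta+l'_\beta-1$ at the embeddings belonging to $\omega_j,\dots,\omega_{j+s-1}$, and $l'_\beta$ at the others. Its reduction is $\psi$ on inertia, so after an unramified twist its induction lifts $\rho|_{G_{F_\gp}}$. By Theorem \ref{inputs}, $\rho$ arises from a strongly stabilised eigenform $g$ of weight $(k',l')$ and level $U_1(\gn^2)$. There are finitely many choices of the indices, so one $\gn$ serves for all of them.

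Let $\chi$ have component $\tau_j^{m_j}$ at each $\gp$. The second weights of $g$ and $f_\chi$ agree modulo $\Lambda$, and hence so do the first. Multiply both forms by monomials in the $H_\beta$ and $G_\beta^{\pm1}$ to reach a common weight whose first component has all entries at least $2$. Uniqueness then gives $g\sim f_\chi$. Since $w_{(\tau_j,1)}(k'-\mathbf 1)=z_j$, we obtain, for all $j$,
\begin{equation}\label{upper}
V_{j,1}(m_j)\leq z_j,\qquad V_{j,e}(pm_{j+1})\leq pz_{j+1},
\end{equation}
where the second inequality follows from the first by \eqref{positive}. We also obtain
\begin{equation}\label{congruence}
V_{j,i}(m_j+r)\equiv z_j+2r\bmod q-1 .
\end{equation}

\emph{Lower bounds.} For $t\geq0$, let $Q(j,t)$ be the assertion
\[
V_{j,e}\bigl(p(m_{j+1}-t)\bigr)>p(z_{j+1}-2t).
\]
The two sides are congruent modulo $q-1$. Lemma \ref{propagate} below deduces from \eqref{upper} and \eqref{congruence} that
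\begin{equation}\label{imp1}
V_{j,e}(m_j-pt)>z_j-2pt\ \Longrightarrow\ Q(j,t)\qquad(0\leq pt\leq z_j-d_j).
\end{equation}
On the other hand, \eqref{positive} gives
\begin{equation}\label{imp2}
Q(j-1,t)\ \Longrightarrow\ V_{j,i}(m_j-t)>z_j-2t\quad\text{for all }i.
\end{equation}

By \eqref{upper}, $Q(j,0)$ is false, so $V_{j,e}(m_j)\leq z_j$ by \eqref{imp1}. As $z_j<q-1$, it follows from \eqref{positive} and \eqref{congruence} that
\begin{equation}\label{exact}
V_{j,i}(m_j)=z_j\qquad(1\leq i\leq e).
\end{equation}
In particular $W_{b(\tau_j)}(m_j)\equiv d_j+1\bmod p$. Applying Lemma \ref{steps}(3) $p-d_j-1$ times and using \eqref{next}, we find
\[
V_{j,e}(pm_{j+1}-1)=pz_{j+1}-(q+1)>pz_{j+1}-2q .
\]
Thus $Q(j,q/p)$ holds for all $j$. If $s\geq2$, then $z_j-d_j\geq q/p$ by genericity. So \eqref{imp2} and \eqref{imp1} show that $Q(j-1,pt)$ implies $Q(j,t)$ whenever $pt\leq q/p$. Descending through the powers of $p$, we conclude that $Q(j,1)$ holds for all $j$.

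\emph{Conclusion.} Put $u=(p_\beta,2p_\beta)$. The pair $x_j$ is admissible by the congruences above. We check that $x_j$ lies under $W_\beta$ and that $x_j+u$ does not.

If $\beta$ is terminal, then $\beta=(\tau_{j-1},e)$ and the height of $x_j$ is $p(z_j-2)+(q-1)+E_e$. The two assertions then follow from $Q(j-1,1)$ and \eqref{upper}. Otherwise $\beta=(\tau_j,i-1)$ and the height of $x_j$ is $(z_j-2)+(q-1)+E_{i-1}$. They then follow from \eqref{imp2} with $t=1$ and from \eqref{exact}.

So $x_j$ is the highest pair under $W_\beta$ in its orbit, and the same holds for $x_{j+s}$. The class of $a_x-2n_x$ modulo $2(q-1)$ is constant on orbits. By \eqref{conj}, its values at $x_j$ and $x_{j+s}$ differ by $p_\beta(q-1)$. As $p_\beta$ is odd, the two orbits are distinct, and the theorem follows from \eqref{twoorbits}.
\end{proof}

It remains to prove the implication \eqref{imp1}.

\begin{lemma}\label{propagate}
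Assume \eqref{upper} and \eqref{congruence} for all $j$. If $0\leq pt\leq z_j-d_j$ and $V_{j,e}(m_j-pt)>z_j-2pt$, then $Q(j,t)$ holds.
\end{lemma}

\begin{proof}
Write $d=d_j$ and $V_{j,e}(m_j-pt)=z_j-2pt+v(q-1)$, where $v\geq1$ is an integer. By \eqref{both}, the second inequality of \eqref{upper} for the index $j+s$ reads
\[
V_{j,e}(m_j-z_j+d)\leq d(q+1)-z_j .
\]
The number $z_j-d-pt$ is a non-negative multiple of $p$. So Lemma \ref{steps}(2) gives
\[
V_{j,e}(m_j-pt)\leq d(q+1)-z_j+2(z_j-d-pt)=z_j-2pt+d(q-1),
\]
that is, $v\leq d$.

Now $W_{b(\tau_j)}(m_j-pt)\equiv d+1-v\bmod p$, and none of the $p-d$ integers $d+1-v,\dots,p-v$ is divisible by $p$. We may therefore apply the equality in Lemma \ref{steps}(3) $p-d$ times. By \eqref{next}, the result is
\[
V_{j,e}\bigl(p(m_{j+1}-t)\bigr)=p(z_{j+1}-2t)+v(q-1).\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $n_{\tau_j}(\chi)=m_j$. By \eqref{exact} and \eqref{recover}, the entries of $\nu(f_\chi)$ at $(\tau_j,1),\dots,(\tau_j,e-1)$ all equal $1$. So if $\gp$ is ramified, the cycle passes through forms of partial weight one. For $F$ quadratic, compare \cite[\S7]{DS2}.
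\end{remark}

We illustrate Theorem \ref{eigen} for an inert prime.

\begin{example}
Let $F$ be quadratic with $p=5$ inert, and let $\psi=\omega_0^{-12}$. For $j=0,1,2,3$ we find
\[
(m_j,z_j)=(0,12),\ (15,18),\ (13,14),\ (22,8).
\]
The peaks at $\tau_0$ are $(22,110)$ and $(9,60)$, and the peaks at $\tau_1$ are $(12,90)$ and $(19,80)$. Among the $24$ characters $\tau_0^n$, the low points are those with $n=0,3,13,14$. Their filtrations are
\[
(3,3),\qquad(4,4),\qquad(5,3),\qquad(2,4),
\]
which correspond to the four Serre weights attached to $\rho$ in \cite{BDJ}. The cycle begins $(3,3)$, $(4,8)$, $(5,13)$, $(4,4)$. At the last of these steps, $\Theta_{\tau_0}$ produces the factor $H_{\tau_0}^3H_{\tau_1}$.
\end{example}

\end{document}
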